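\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\sgn}{sign}

\title{On the cusps of a transport equation with nonlocal drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Silvestre and Vicol studied the blowup of even, monotone solutions of
\[
\partial_t\theta+u\,\partial_x\theta+\nu\Lambda^\gamma\theta=0,\qquad u=\Lambda^sH\theta,\qquad -1<s<1 .
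\]
We describe the singularity after blowup, for vanishing viscosity solutions in the same class. Let $\alpha=(1+s)/2$. If $\nu=0$ or $\gamma<\alpha$, then $\theta(t,0)-\theta(t,x)=(a(t)+o(1))|x|^\alpha$ at almost every time, and $a(t)$ is determined by the anomalous decay of the maximum. The amplitude is positive on a set of times of positive measure, for all data if $\nu=0$ and for large data otherwise. The threshold is sharp: in the whole remaining supercritical range $\alpha\le\gamma<1+s$, solutions are smooth outside a closed null set of times. For the C\'ordoba--C\'ordoba--Fontelos equation, $s=0$, this gives square root cusps when $\gamma<1/2$, and singular times of dimension at most $(1-\gamma)/\gamma$ when $\gamma>1/2$.
\end{abstract}

\maketitle

\section{Introduction}

One-dimensional models of the Euler and surface quasi-geostrophic equations provide many examples of blowup caused by nonlocal transport. The proofs usually argue by contradiction, and say little about the singularity itself. In this paper we address its shape and its persistence for the family
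\begin{equation}\label{eq}
\partial_t\theta+u\,\partial_x\theta+\nu\Lambda^\gamma\theta=0,\qquad u=\Lambda^sH\theta,\qquad H\theta(x)=\frac1\pi\,p.v.\int_\R\frac{\theta(y)}{y-x}\dd y .
\end{equation}
Here $\Lambda=(-\Delta)^{1/2}$, $s\in(-1,1)$, $\nu\ge0$, and the dissipation is supercritical, $0<\gamma<1+s$.

We begin with what is known for $s=0$. Inviscid blowup is due to C\'ordoba, C\'ordoba and Fontelos \cite{CCF}. Li and Rodrigo \cite{LR} extended it to $\gamma<1/2$ (see also \cite{K}), and Dong \cite{Dong} proved global regularity for $\gamma=1$. Other drifts were considered by Dong and Li \cite{DL}. Silvestre and Vicol \cite{SV} gave four proofs of blowup. For even data that decrease away from the origin, they cover every $s$ when $\nu=0$, and $\gamma<1/2$ when $s=0$ \cite[Theorems 4.4 and 4.7]{SV}. They also proposed $(1+s)/2$ as the H\"older exponent of vanishing viscosity limits, and conjectured that these limits are smooth when $s=0$ and $\gamma>1/2$. In that range Do \cite{Do} proved smoothness for small and for large times. Ferreira and Moitinho \cite{FM} proved global smoothness when $\gamma$ is close to $1$, depending on the datum.

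Less is known about the shape of the singularity. The simulations in \cite{CCF,SV} suggest a square root cusp. Hoang and Radosz \cite{HR} proved that a model with a simplified velocity law forms a cusp or a needle, and Li and Zhang \cite{LZ} recently identified the cusp of that model at the first singular time. For the Hilbert transform itself, a result of Castro, Enciso and Fern\'andez, described in \cite[Section 1]{LZ}, treats the datum $(1+x^2)^{-1}$: up to the blowup time the $C^{2/5}$ norm stays bounded, while the $C^{2/3}$ norm diverges.

Our results concern vanishing viscosity solutions, for all positive times. Throughout the paper, $\theta_0\not\equiv0$ is an even Schwartz function, nonincreasing on $(0,\infty)$, and
\[
\alpha=\frac{1+s}2,\qquad \mu=\frac{\Gamma(1+\alpha)^2\sin\pi\alpha}{\pi(1-\alpha)} .
\]
When $s=0$ we have $\alpha=\mu=1/2$. We prove the following.
\begin{enumerate}
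\item Suppose $\nu=0$ or $\gamma<\alpha$ (Theorem~\ref{thm:cusp}). Then $\theta(t,0)$ is absolutely continuous, and for almost every $t$
\[
\theta(t,0)-\theta(t,x)=(a(t)+o(1))|x|^\alpha\quad(x\to0),\qquad
-\frac{d}{dt}\theta(t,0)=\mu\,a(t)^2+\nu\Lambda^\gamma\theta(t,0).
\]
If $\nu=0$, or if the datum is large, then $a>0$ on a set of positive measure. This sharpens the blowup theorems above: it gives the exact profile at the origin, and shows that the singularity lasts.
\item Suppose $\nu>0$ and $\gamma\ge\alpha$ (Theorem~\ref{thm:reg}). Then, for data of any size, $\theta$ is smooth on all of $\R$ outside a closed null set of times. For $\gamma>\alpha$ this set has dimension less than one.
\end{enumerate}
Thus singularities can occupy a positive amount of time if and only if $\nu=0$ or $\gamma<(1+s)/2$.

Both results rest on the entropy
\[
\int_0^\infty|\theta_x|\log\big(x^{1-\alpha}|\theta_x|\big)\dd x .
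\]
The nonlinearity dissipates it, at a rate which measures the distance from $\theta$ to a pure cusp, summed over all scales. Entropies of this type are known for peakon equations \cite{DHH} and for the conservative version of \eqref{eq} \cite{BG}. Here $\theta_x$ changes sign, and the weight is needed to offset the entropy produced at the maximum. We find the sign of the dissipation with the Mellin transform, a tool brought to this equation in \cite{CCF}.

We do not prove that the exceptional set in (2) is empty, which is the full conjecture of \cite{SV}. In fact, the unstable self-similar profiles computed in \cite{W} suggest that blowup can occur for some $\gamma>1/2$. Similarly, (1) makes no claim about the first singular time. The symmetry and monotonicity of the datum are used in an essential way.

\section{Preliminaries}

We write $M=\theta_0(0)$. When $\nu=0$ we fix any $\gamma<\alpha$. Constants depend on $s$ and $\gamma$. From Section~\ref{sec:entropy} on they may also depend on $\nu$, $\theta_0$ and a time horizon $T$. They never depend on the viscosity $\eps$.

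\subsection{Viscous approximations}
For $0<\eps\le1$ let $\theta^\eps$ solve
\begin{equation}\label{visc}
\partial_t\theta+u\,\partial_x\theta+\nu\Lambda^\gamma\theta=\eps\,\partial_{xx}\theta,\qquad\theta(0,\cdot)=\theta_0 .
\end{equation}
We call $\theta$ a \emph{vanishing viscosity solution} if, along some sequence $\eps\to0$, we have $\theta^\eps(t,\cdot)\to\theta(t,\cdot)$ uniformly on $\R$ for every $t\ge0$. Such solutions exist by Corollary~\ref{cor:compact}.

We recall the standard properties of \eqref{visc}. Parabolic theory gives a local solution with $\theta$ and $x\theta_x$ in $C^1_tW^{n,1}_x$ for every $n$; the function $x\theta_x$ solves the linearized equation with a source produced by scaling. This regularity justifies the integrations by parts below. The solution stays even and nonincreasing on $(0,\infty)$, by the maximum principle for \eqref{beq} as in \cite[Lemma 4.6]{SV}. Hence $u\theta_x\ge0$, and $\theta(t,0)$, $\|\theta_x\|_{L^1}$ and $\|\theta\|_{L^1}$ are nonincreasing. The solution is global, because interpolation with these norms bounds the right side of
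\[
\tfrac12\tfrac d{dt}\|\theta_x\|_{L^2}^2+\eps\|\theta_{xx}\|_{L^2}^2\le\|u\|_{L^\infty}\|\theta_x\|_{L^2}\|\theta_{xx}\|_{L^2}
\]
by a multiple of $(1+\|\theta_{xx}\|_{L^2})^{(4+2\alpha)/3}$, and this power is less than $2$.

We omit the index $\eps$ and set
\[
g=\theta(t,0)-\theta,\qquad b=-\theta_x,\qquad v=-u .
\]
These functions are nonnegative for $x>0$. Unless otherwise stated, integrals in $x$ and $y$ are over $(0,\infty)$. We have
\begin{equation}\label{moment}
\int b\dd x\le M,\qquad\int xb\dd x\le\|\theta_0\|_{L^1},
\end{equation}
and, for a constant $A=A(s)>0$,
\begin{equation}\label{beq}
b_t=(vb)_x-\nu Lb+\eps b_{xx},\qquad v(x)=A\int\Big(\int_{|x-y|}^{x+y}z^{-2\alpha}\dd z\Big)b(y)\dd y .
\end{equation}
Here $L$ is $\Lambda^\gamma$ acting on odd functions:
\[
Lf(x)=p.v.\int K(x,y)(f(x)-f(y))\dd y+\frac{2c_\gamma}{\gamma}\frac{f(x)}{x^{\gamma}},\qquad
K=\frac{c_\gamma}{|x-y|^{1+\gamma}}-\frac{c_\gamma}{(x+y)^{1+\gamma}}\ge0 .
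\]

\subsection{Logarithmic variables}
Let $x=e^\sigma$ and $y=e^\tau$, and define
\[
G=x^{-\alpha}g,\qquad Q=x^{1-\alpha}b=G_\sigma+\alpha G,\qquad V=x^{\alpha-1}v .
\]
Then $V=h*Q$, where $h(\sigma)=Ae^{(\alpha-1)\sigma}\int_{|e^\sigma-1|}^{e^\sigma+1}z^{-2\alpha}\dd z$. This kernel is positive and integrable, and
\begin{equation}\label{hbounds}
h+|h'|\le Ce^{-\alpha|\sigma|}\ \ (|\sigma|\ge1),\qquad |h'|\le C|\sigma|^{-2\alpha}\ \ (|\sigma|\le1),\qquad p.v.\int_\R h'=0 .
\end{equation}
On odd functions $v=\Lambda^{2\alpha-2}b$. The sine transform maps $x^{z-1}$ to $S(z)x^{-z}$, where $S(z)=\sqrt{2/\pi}\,\Gamma(z)\sin(\pi z/2)$. Applying it twice, with $z=\alpha+i\xi$, we find
\begin{equation}\label{hhat}
\hat h(\xi)=S(z)S(\bar z-1)=\frac{|\Gamma(\alpha+i\xi)|^2}{\pi}\,\frac{\sin\pi\alpha+i\sinh\pi\xi}{1-\alpha+i\xi}.
\end{equation}
In particular, the cusp $g=x^\alpha$ has the constant flux $vb=\alpha^2\hat h(0)=\mu$. The same computation gives
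\begin{equation}\label{super}
L(x^{\alpha-1})=S(\alpha)S(1+\gamma-\alpha)\,x^{\alpha-1-\gamma}\ge0 .
\end{equation}

\subsection{A bound for the flux}
The next lemma is a time-integrated relative of \cite[Lemma 4.2]{SV}.

\begin{lemma}\label{lem:flux}
For every $R>0$ and $j\in\mathbb Z$,
\begin{equation}\label{flux}
\int_0^\infty g(t,R)^2\dd t\le CMR^{2\alpha},\qquad\int_0^\infty\!\!\int_j^{j+1}V^2\dd\sigma\dd t\le CM .
\end{equation}
If $\gamma<\alpha$, then also
\begin{equation}\label{top}
\int_0^T\Lambda^\gamma\theta(t,0)\dd t=\frac{2c_\gamma}\gamma\int_0^T\!\!\int bx^{-\gamma}\dd x\dd t\le C(MT)^{1-\gamma/(2\alpha)} .
\end{equation}
\end{lemma}

\begin{proof}
By monotonicity, $\int_{-R}^R\Lambda^\gamma\theta\ge0$ and $\int_{-R}^R\theta_{xx}\le0$. Therefore
\begin{equation}\label{mass}
\frac d{dt}\int_0^R\theta\dd x+\int_0^Rvb\dd x\le0 .
\end{equation}
Let $Q_j=Q\mathbf 1_{[j,j+1]}$. Since $vb=QV$, we get $\int_0^\infty\langle Q_j,h*Q_j\rangle\dd t\le eM$. Now $h\ge c>0$ on $[-1,1]$, and $|\hat h|^2\le C\operatorname{Re}\hat h$ by \eqref{hhat} and Stirling's formula. Hence
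\[
\int_0^\infty\big(\|Q_j\|_{L^1}^2+\|h*Q_j\|_{L^2}^2\big)\dd t\le CM .
\]
Both bounds in \eqref{flux} follow from Minkowski's inequality, using $g(R)=\int_{-\infty}^{\log R}e^{\alpha\sigma}Q\dd\sigma$ for the first and the decay of $h$ for the second. For \eqref{top}, we integrate $\int_0^Tg\dd t\le C\min(\sqrt{MT}x^\alpha,MT)$ against $x^{-1-\gamma}$.
\end{proof}

\section{Entropy bounds via the Mellin transform}\label{sec:entropy}

\subsection{An inequality for the nonlinearity}
\begin{lemma}\label{lem:mellin}
We have
\[
\cI:=\int b\Big((1-\alpha)\frac vx-v_x\Big)\dd x\ \ge\ c\iint_{|\sigma-\tau|\le2}\frac{|G(\sigma)-G(\tau)|^2}{|\sigma-\tau|^{1+2\alpha}}\dd\sigma\dd\tau .
\]
\end{lemma}

\begin{proof}
By Plancherel's theorem, $\cI=-\int_\R QV_\sigma\dd\sigma=\frac1{2\pi}\int_\R(\alpha^2+\xi^2)\,\xi\operatorname{Im}\hat h\,|\hat G|^2\dd\xi$, and
\[
\xi\operatorname{Im}\hat h=\frac{|\Gamma(\alpha+i\xi)|^2}\pi\,\frac{\xi\big((1-\alpha)\sinh\pi\xi-\xi\sin\pi\alpha\big)}{(1-\alpha)^2+\xi^2}.
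\]
Since $\sin\pi\alpha<\pi(1-\alpha)$, the last numerator is at least $c\,\xi\sinh\pi\xi$. By Stirling's formula the full multiplier is at least $c\min(\xi^2,|\xi|^{2\alpha})$, which is comparable to the multiplier of the double integral.
\end{proof}

\subsection{The entropy balance}
Without diffusion, the entropy of the introduction decays at the rate $\cI$. To accommodate diffusion we modify it where $b$ is small. For $0<\kappa\le1$ and $0<r\le\infty$ let
\[
\zeta=(1+x^2/r^2)^{-1},\qquad\rho=\kappa x^{\alpha-1}\zeta,\qquad q=b/\rho,\qquad w=\sqrt{1+q}-1,
\]
\[
\eta(q)=(1+q)\log(1+q)-q,\qquad\psi(q)=q\eta'(q)-\eta(q)=q-\log(1+q).
\]
Elementary calculus gives $w^2\le\psi\le2w^2$ and $\psi\le\eta$. We define
\[
E=\int\big(\rho\,\eta(q)+b\log\zeta\big)\dd x,\qquad\Xi=\log(1+q)+\log\zeta,
\]
so that $E'=\int\Xi\,b_t\dd x$.

\begin{lemma}\label{lem:balance}
Let $\cJ=\int\rho\frac{q_x^2}{1+q}\dd x$ and $\cR=\int v\rho\frac{q_x}{1+q}\dd x$. Then
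\[
E'+\cI+\frac{\alpha\eps}2\cJ+\nu\int\Xi\,Lb\dd x\le\cR+C\eps\int\frac b{r^2+x^2}\dd x .
\]
\end{lemma}

\begin{proof}
We have $b\,\Xi_x=b_x+(1-\alpha)b/x-\rho q_x/(1+q)$, and so $\int\Xi(vb)_x=-\cI+\cR$. Since $b=O(x)$ at the origin, no boundary terms appear in
\[
\int\Xi\,b_{xx}\dd x=-\cJ+\int\rho''\psi(q)\dd x+\int b\,(\log\zeta)''\dd x .
\]
Here $\rho''/\rho\le(1-\alpha)(2-\alpha)x^{-2}+C(r^2+x^2)^{-1}$, while $|(\log\zeta)''|\le C(r^2+x^2)^{-1}$ and $\rho\psi\le b$. Because $-(\rho/x)'\ge(2-\alpha)\rho/x^2$, integration by parts and Cauchy--Schwarz give the Hardy inequality
\[
(2-\alpha)^2\int\frac{\rho w^2}{x^2}\dd x\le4\int\rho w_x^2\dd x=\cJ .
\]
As $\psi\le2w^2$, the singular part of $\int\rho''\psi$ is at most $\frac{2-2\alpha}{2-\alpha}\cJ\le(1-\frac\alpha2)\cJ$.
\end{proof}

\subsection{The case of weak dissipation}
\begin{proposition}\label{prop:weak}
If $\gamma<\alpha$, then $\int_0^T\cI\dd t\le C$ and
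\begin{equation}\label{llogl}
\sup_{t\le T}\int b\log_+(x^{1-\alpha}b)\dd x\le C .
\end{equation}
\end{proposition}

\begin{proof}
We take $\kappa=1$ and $r^{2-\alpha}=\eps$. Then
\[
\cR\le\frac{\alpha\eps}2\cJ+\frac C\eps\int_\R\zeta x^{2-\alpha}V^2\dd\sigma,\qquad
\eps\int\frac{b\dd x}{r^2+x^2}=\eps\int\frac{2xg\dd x}{(r^2+x^2)^2}.
\]
By \eqref{flux}, the time integrals of the terms containing $V$ and $g$ are at most $Cr^{2-\alpha}/\eps=C$ and $C\eps r^{\alpha-2}=C$.

For the fractional term, set $\tilde b=b+\rho=x^{\alpha-1}e^\Xi$. By \eqref{moment}, $\int(1+x)\tilde b\le C$. Considering separately $\Xi_-\le x$ and $\Xi_->x$, we get
\begin{equation}\label{neg}
\tilde b\,\Xi_-\le x\tilde b+Cx^{\alpha-1}e^{-x/2}.
\end{equation}
We symmetrize the double integral in $\int\Xi L\tilde b$ and write $\Xi=\log\tilde b+(1-\alpha)\log x$. The first summand contributes a nonnegative amount. For the second, $\int K(x,y)|\log(x/y)|\dd y=Cx^{-\gamma}$ by homogeneity. Thus
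\[
-\int\Xi\,L\tilde b\dd x\le C\int\tilde b\,(1+\Xi_-)x^{-\gamma}\dd x\le C+C\int bx^{-\gamma}\dd x,
\]
where we used \eqref{neg} and $\gamma<\alpha$. Next, split the integral defining $L\rho$ at $y=x/2$ and $y=2x$. Since $K\le Cyx^{-2-\gamma}$ for $y<x/2$, this gives $|L\rho|\le Cx^{\alpha-1-\gamma}(1+x/r)^{-1}$. As $|\Xi|\le e^\Xi+\log(1/\zeta)$,
\[
\int|\Xi\,L\rho|\dd x\le C\int\tilde bx^{-\gamma}\dd x+Cr^{\alpha-\gamma}.
\]
Lemma~\ref{lem:balance} and \eqref{top} now yield $E(t)+\int_0^t\cI\le E(0)+C$.

Finally, $E=\int(\tilde b\,\Xi-\rho\log\zeta-b)$ differs from $\int\tilde b\,\Xi_+$ by at most $C$, by \eqref{neg}. The last integral dominates the one in \eqref{llogl}. It is bounded at $t=0$, because $\Xi\le\log(1+x^{1-\alpha}b)$. Since $\cI\ge0$, both claims follow.
\end{proof}

\subsection{The case of strong dissipation}
Now let $\gamma\ge\alpha$. Rescaling $\theta$ and $t$, we may assume $\nu=1$. We take $r=\infty$, so that $q=Q/\kappa$ and $E=\kappa\int_\R x^\alpha\eta(q)\dd\sigma$. For a convex function $\Phi$ we write
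\[
\Delta_\Phi(q_1,q_2)=\Phi(q_2)-\Phi(q_1)-\Phi'(q_1)(q_2-q_1)\ge0 .
\]
We abbreviate $\Delta=\Delta_\eta(q(x),q(y))$. Then
\begin{equation}\label{breg}
(w(x)-w(y))^2\le\Delta\le\eta(q(x))+\eta(q(y)).
\end{equation}
The first bound is $Y\log(Y/X)-Y+X\ge(\sqrt Y-\sqrt X)^2$, and the second follows from $\psi\le\eta$. Define
\[
\cD_\beta=\iint_{|\sigma-\tau|\le1}\frac{x^{\alpha-\beta}\,\Delta}{|\sigma-\tau|^{1+\beta}}\dd\sigma\dd\tau+\int_\R x^{\alpha-\beta}\eta(q)\dd\sigma .
\]

\begin{proposition}\label{prop:strong}
Let $\gamma\ge\alpha$, and let $\kappa=\kappa(s,\gamma)$ be small. Then \eqref{llogl} holds, and $\int_0^T\cD_\beta\dd t\le C_\beta$ for every $0<\beta\le\gamma$.
\end{proposition}

\begin{proof}
We first note that
\begin{equation}\label{interp}
\cD_\beta\le C_\beta(\cD_\gamma+E/\kappa).
\end{equation}
Indeed, where $x|\sigma-\tau|\le1$ the kernel in $\cD_\beta$ increases with $\beta$. Elsewhere its integral in either variable is at most $C_\beta x^\alpha$ or $C_\beta y^\alpha$, and we use the upper bound in \eqref{breg}. Also $x^{\alpha-\beta}\le x^{\alpha-\gamma}+x^\alpha$.

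For the dissipation we use the pointwise identity
\[
\eta'(q(x))\,(b(x)-b(y))=\rho(y)\Delta+\big[\rho\eta(q)\big](x)-\big[\rho\eta(q)\big](y)+\psi(q(x))(\rho(x)-\rho(y)).
\]
Upon integration against $K$, the bracketed terms cancel. By \eqref{super},
\[
\int\Xi\,Lb\dd x=\iint K\rho(y)\Delta\dd x\dd y+\int\psi(q)L\rho\dd x+\frac{2c_\gamma}\gamma\int\frac{\rho\,\eta(q)}{x^\gamma}\dd x\ge c\kappa\cD_\gamma .
\]

The error $\cR$ has the same structure. We use $p.v.\int h'=0$, and the fact that $\int_\R\eta(q)\dd\sigma$ is invariant under translation, to write
\[
\cR=-\kappa\int_\R\eta'(q)V_\sigma\dd\sigma=-\kappa^2\iint h'(\sigma-\tau)\,\eta'(q(x))(q(y)-q(x))\dd\sigma\dd\tau=\kappa^2\iint h'(\sigma-\tau)\,\Delta\dd\sigma\dd\tau .
\]
By \eqref{hbounds}, \eqref{breg} and \eqref{interp},
\[
|\cR|\le C\kappa^2\cD_\alpha\le C\kappa^2\cD_\gamma+C\kappa E,
\]
with $C=C(s,\gamma)$. For small $\kappa$, Lemmas~\ref{lem:mellin} and~\ref{lem:balance} give $E'+c\kappa\cD_\gamma\le CE$. The claims follow from Gr\"onwall's inequality, \eqref{interp}, and $b\log_+q\le\rho\eta(q)+b$.
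\end{proof}

\begin{corollary}\label{cor:compact}
Every sequence $\eps\to0$ has a subsequence along which $\theta^\eps$ converges to a vanishing viscosity solution.
\end{corollary}

\begin{proof}
By \eqref{moment} and \eqref{llogl}, the functions $b^\eps(t,\cdot)$ are tight and uniformly integrable. Hence for each $t$ the family $\theta^\eps(t,\cdot)$ is precompact in the uniform norm. By \eqref{mass}, $\int_0^R\theta^\eps\dd x$ is monotone in time. It remains to apply Helly's theorem for all rational $R$.
\end{proof}

\begin{remark}
When $s=0$, \eqref{llogl} bounds $b^\eps$ in $L\log L$, and so $v^\eps$ is bounded by \eqref{beq} and Young's inequality. At each time $v^\eps\to v$ in $L^2$ and $b^\eps\to b$ weakly in $L^1$. Hence the limit solves \eqref{eq} in distributions. We make no use of a weak formulation below.
\end{remark}

\section{Cusp formation via telescoping fluxes}

In this section $\gamma<\alpha$. By Lemma~\ref{lem:mellin} and Proposition~\ref{prop:weak}, the changes of $G$ from one scale to the next are square summable. This alone does not make $G$ converge as $x\to0$. The additional fact we use is that the flux through each scale equals the anomalous decay rate of the maximum, up to a time derivative.

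\subsection{The equation at one scale}
For $k\ge0$ let $R_k=e^{-k}$, $\lambda_k=R_k^\alpha$, and $g_k(t,x)=\lambda_k^{-1}g(t,R_kx)$. Fix $\varphi_0,\varphi_1\in C_c^\infty(1,2)$ with
\[
\int\varphi_0=\int x^\alpha\varphi_1=1,\qquad\int\varphi_1=\int x^\alpha\varphi_0=0,
\]
and set
\[
a_k=\int g_k\varphi_1\dd x,\qquad z_k=\int g_k\varphi_0\dd x,\qquad P(t)=M-\theta(t,0)-\nu\int_0^t\Lambda^\gamma\theta(t',0)\dd t' .
\]
Let $I_j$ be the double integral of Lemma~\ref{lem:mellin} restricted to $[-j-1,-j+1]^2$, and define $\delta_k\ge0$ by
\[
\delta_k^2=\sum_{j\in\mathbb Z}e^{-\alpha|j-k|}I_j+\nu\int\frac{g}{x^{1+\gamma}}\min\Big(1,\frac{R_k}x\Big)\dd x+\eps R_k^{-2}.
\]
Note that $\delta_{k+1}\le C\delta_k$.

\begin{lemma}\label{lem:scale}
For solutions of \eqref{visc}, let $F_k=\mu^{-1}(P+\lambda_kz_k)'$. Then
\begin{gather}
\|g_k-a_kx^\alpha\|_{L^1(1/4,4)}+|z_k|+|a_{k+1}-a_k|\le C\delta_k,\label{static}\\
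\lambda_k|a_k'|+|F_k-a_k^2|\le C(|a_k|\delta_k+\delta_k^2).\label{dynamic}
\end{gather}
\end{lemma}

\begin{proof}
Let $\|f\|_*=\|f\|_{H^\alpha(1/4,4)}+\int|f|(1+x)^{-1-2\alpha}\dd x$, and let $\bar G$ be the mean of $G$ on $[-k-1,-k+1]$. The Poincar\'e inequality, chained over overlapping intervals, gives
\[
\|g_k-\bar Gx^\alpha\|_*\le C\sum_je^{-\alpha|j-k|}I_j^{1/2}\le C\delta_k .
\]
Testing with $\varphi_1$ shows that $\bar G$ may be replaced by $a_k$, and \eqref{static} follows.

Let $v[f]$ denote the velocity \eqref{beq} associated with $b=f'$. The operator $f\mapsto v[f]$ has order $2\alpha-1$. For $x\in[1,2]$ and $y\notin[1/2,3]$ its kernel is smooth in $x$, with bounds $C(1+y)^{-1-2\alpha}$. Thus $\|\varphi\,v[f]\|_{H^{1-\alpha}}\le C\|f\|_*$ for $\varphi\in\{\varphi_0,\varphi_1\}$, and by duality $|\int\varphi\,v[f_1]f_2'|\le C\|f_1\|_*\|f_2\|_*$. Expanding around $a_kx^\alpha$, we get
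\[
\int\varphi\,v[g_k]\,\partial_xg_k\dd x=\mu a_k^2\int\varphi+O(|a_k|\delta_k+\delta_k^2).
\]
Write $\varphi^k=R_k^{-1}\varphi(\cdot/R_k)$. Equation \eqref{visc} gives
\[
\frac d{dt}\Big(\lambda_k\!\int g_k\varphi+P\!\int\varphi\Big)=\int\varphi\,v[g_k]\,\partial_xg_k+\nu\int\varphi^k\big(\Lambda^\gamma\theta-\Lambda^\gamma\theta(t,0)\big)-\eps\int\varphi^k\theta_{xx}.
\]
The last term is $O(\eps R_k^{-2})$. The middle one equals $-\nu\int_\R g\,\big(\Lambda^\gamma\varphi^k+c_\gamma|x|^{-1-\gamma}\int\varphi\big)\dd x$, and the expression in parentheses is bounded by $C|x|^{-1-\gamma}\min(1,R_k/|x|)$. Both terms are therefore $O(\delta_k^2)$. The choices $\varphi=\varphi_1$ and $\varphi=\varphi_0$ give \eqref{dynamic}.
\end{proof}

\subsection{The shape of the singularity}
\begin{theorem}\label{thm:cusp}
Let $s\in(-1,1)$, and assume $\nu=0$ or $0<\gamma<\alpha$. Let $\theta$ be a vanishing viscosity solution of \eqref{eq}.
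\begin{enumerate}
\item The function $t\mapsto\theta(t,0)$ is absolutely continuous. For almost every $t>0$ the limit
\[
a(t)=\lim_{x\to0}\frac{\theta(t,0)-\theta(t,x)}{|x|^\alpha}
\]
exists and is finite, and
\begin{equation}\label{law}
-\frac d{dt}\theta(t,0)=\mu\,a(t)^2+\nu\Lambda^\gamma\theta(t,0).
\end{equation}
\item If $\nu=0$, then $\mu\int_0^\infty a^2\dd t=M$.
\item Let $\ell=\|\theta_0\|_{L^1}/M$. There is $C_*=C_*(s,\gamma)$ such that, if $M\ge C_*\nu\ell^{1+s-\gamma}$, then $\mu\int_0^{T_*}a^2\dd t\ge M/2$ with $T_*=C_*\ell^{1+s}/M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $T>1$. As $\eps\to0$, the functions $a_k$ and $z_k$ converge at every time, and boundedly for each fixed $k$. By \eqref{flux} and dominated convergence, so does $P$. Along a subsequence, $\delta_k^2\dd t$ converges weakly to a measure $\omega_k$ on $[0,T]$, for every $k$. By \eqref{flux}, the second term of $\delta_k^2$ has time integral $O(R_k^{\alpha-\gamma})$. Hence Lemma~\ref{lem:mellin} and Proposition~\ref{prop:weak} give
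\begin{equation}\label{summable}
\sum_{k\ge0}\omega_k([0,T])<\infty .
\end{equation}

\emph{Step 1: a telescoping sum.} In this step $\eps>0$. Let
\[
n_k=\mu^{-1}(e^{-\alpha}z_{k+1}-z_k),\qquad y_k=a_k^2+n_k^2,
\]
so that $F_{k+1}-F_k=\lambda_kn_k'$. By Lemma~\ref{lem:scale},
\begin{equation}\label{y1}
|n_k|+|\sqrt{y_{k+1}}-\sqrt{y_k}|\le C\delta_k,
\end{equation}
\begin{equation}\label{y2}
|F_k-y_k|+|F_{k+1}-y_{k+1}|+|y_{k+1}-y_k|+\lambda_k(|a_k'|+|n_k'|)\le C(\sqrt{y_k}\,\delta_k+\delta_k^2).
\end{equation}
Fix $k_0$. Choose $Y$, independent of $\eps$, with $y_{k_0}\le Y^2$ on $[0,T]$, and let $\Theta(y)=(\sqrt y-Y)_+^2$. Then $\Theta'(y)=(1-Y/\sqrt y)_+$, and
\[
0\le\Theta'\le1,\qquad0\le\Theta''(y)\le\frac1{2y},\qquad|\Theta'(\tilde y)-\Theta'(y)|\le\min\Big(1,\frac{|\sqrt{\tilde y}-\sqrt y|}{\sqrt y}\Big).
\]
Define $X_k=\Theta(y_k)+\Theta'(y_k)(F_k-y_k)$. We have $X_{k_0}=0$, and
\begin{align*}
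X_{k+1}-X_k-\Theta'(y_k)\lambda_kn_k'&=\Delta_\Theta(y_k,y_{k+1})+\big(\Theta'(y_{k+1})-\Theta'(y_k)\big)(F_{k+1}-y_{k+1})\\
&\le C\min\Big(1,\frac{\delta_k}{\sqrt{y_k}}\Big)(\sqrt{y_k}\,\delta_k+\delta_k^2)\le C\delta_k^2 .
\end{align*}
We integrate the term $\Theta'(y_k)\lambda_kn_k'$ by parts in time. Since $|n_k|\le C\min(\delta_k,\sqrt{y_k})$, estimate \eqref{y2} gives
\[
|\Theta''(y_k)\,\lambda_ky_k'\,n_k|\le C\big(\delta_k+\delta_k^2/\sqrt{y_k}\big)|n_k|\le C\delta_k^2 .
\]
For the boundary terms, note that $\lambda_kn_k$ is the integral of $g$ against a function of mean zero and bounded $L^1$ norm, supported in $[R_{k+1},2R_k]$. Since $g$ is monotone, $\sum_{k\ge k_0}\lambda_k|n_k(t)|\le Cg(t,2R_{k_0})$.

Finally, $\Theta'(y)\sqrt y=\sqrt{\Theta(y)}$, so \eqref{y2} and Young's inequality give $\Theta(y_k)\le2X_k+C\delta_k^2$. Summing from $k_0$, we conclude that for $k\ge k_0$
\begin{equation}\label{ui}
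\int_0^T(\sqrt{y_k}-Y)_+^2\dd t\le C\sum_{j=k_0}^k\int_0^T\delta_j^2\dd t+Cg(0,2R_{k_0})+Cg(T,2R_{k_0}),
\end{equation}
with $C$ independent of $k_0$, $k$ and $Y$.

\emph{Step 2: absolute continuity.} From now on all quantities refer to the limit $\theta$. Let $\eps\to0$ in \eqref{ui}. By \eqref{summable} and the continuity of $\theta(T,\cdot)$, the right side is small when $k_0$ is large, uniformly in $k$. Thus the sequence $y_k$ is uniformly integrable on $[0,T]$. By \eqref{y2} and Cauchy--Schwarz, for $t\le T$,
\[
\Big|P(t)+\lambda_k\big(z_k(t)-z_k(0)\big)-\mu\int_0^ty_k\dd t'\Big|\le C\,\omega_k([0,T])^{1/2}\longrightarrow0 .
\]
Also $\lambda_kz_k(t)\to0$ for each $t$, since $\theta(t,\cdot)$ is continuous. Hence $P$ is absolutely continuous. By \eqref{top}, so is $\theta(t,0)$.

\emph{Step 3: the limit at the origin.} Let $J_k(t)=[t,t+\lambda_k]$. By \eqref{static}, \eqref{summable} and Fubini's theorem, the sum over $k$ of
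\[
\lambda_k^{-1}\omega_k(J_k(t))+z_k(t)^2+z_k(t+\lambda_k)^2+\|g_k(t)-a_k(t)x^\alpha\|_{L^1(1/4,4)}^2
\]
is integrable over $(0,T-1)$. So these quantities tend to zero for almost every $t$. Fix such a $t$ at which $P'(t)$ exists, and let $\bar a_k=\sup_{J_k(t)}|a_k|$.

We integrate \eqref{dynamic} over subintervals of $J_k(t)$, use Cauchy--Schwarz, and let $\eps\to0$. The bound for $a_k'$ shows that the oscillation of $a_k$ on $J_k(t)$ is $o(1+\bar a_k)$, and hence $o(1+|a_k(t)|)$. The bound for $F_k$ then gives
\[
\frac{P(t+\lambda_k)-P(t)}{\lambda_k}+z_k(t+\lambda_k)-z_k(t)=\mu\,a_k(t)^2+o(1+a_k(t)^2).
\]
Therefore $\mu a_k(t)^2\to P'(t)$. Since $g_k\ge0$ we have $\liminf a_k(t)\ge0$, so $a_k(t)\to a(t):=\sqrt{P'(t)/\mu}$. Thus $g_k(t)\to a(t)x^\alpha$ in $L^1(1/4,4)$. The functions $g_k(t)$ are monotone, so the convergence is uniform on $[1,e]$. This proves (1).

\emph{Step 4: the cusp is present.} Since $\theta(t,0)$ is nonincreasing and $\theta(t,R)\le M\ell/R$, estimate \eqref{flux} gives
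\[
\theta(T,0)\le C(M/T)^{1/2}R^\alpha+M\ell/R\qquad\text{for all }R>0,
\]
with $C=C(s)$. In particular $\theta(T,0)\to0$ as $T\to\infty$, and (2) follows from \eqref{law}. Now take $R=8\ell$ and $T=C_1\ell^{2\alpha}/M$ with $C_1$ large, so that $\theta(T,0)\le M/4$. By \eqref{top}, the last term of \eqref{law} has integral at most $C(s,\gamma)\nu\ell^{2\alpha-\gamma}$ over $[0,T]$. This is at most $M/4$ if $C_*\ge C_1$ is large enough, which proves (3).
\end{proof}

\section{Regularity at almost every time via level sets}

In this section $\alpha\le\gamma<2\alpha$ and $\nu=1$. We regard $b=-\theta_x$ as an odd function on $\R$. For \eqref{visc} it satisfies
\[
b_t+(ub)_x+\Lambda^\gamma b=\eps b_{xx},\qquad u_x(x)=-A\,p.v.\int_\R\frac{\sgn y}{|y|^{2\alpha}}\,b(x+y)\dd y .
\]

\subsection{A regularity criterion}
At short distances the kernel of $u_x$ is dominated by that of $\Lambda^\gamma$. This observation appears in \cite[Lemma 2.7]{Do} for moduli of continuity, and we apply it to level sets. Define $r_0$ by $3Ar_0^{1+\gamma-2\alpha}=c_\gamma/2$, and let
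\[
N(t)=A\sup_x\Big|\int_{|y|>r_0}\frac{\sgn y}{|y|^{2\alpha}}\,b(t,x+y)\dd y\Big| .
\]
Integration by parts shows that $N$ is a seminorm of $\theta$ which is bounded by $C\|\theta\|_{L^\infty}$.

\begin{lemma}\label{lem:crit}
There is $c_0=c_0(s,\gamma)>0$ with the following property. Suppose that a solution of \eqref{visc}, with any $\eps>0$, satisfies
\[
\int_0^\tau(1+3N)\dd t\le1,\qquad\int_\R(b(0,x)-1)_+\dd x\le c_0\tau^{1+1/\gamma}.
\]
Then $|b|\le2$ for $\tau/2\le t\le\tau$. On compact subintervals of $(\tau/2,\tau]$, every $\|\partial_x^nb\|_{L^\infty}$ is bounded in terms of $\|\theta\|_{L^\infty}$, independently of $\eps$.
\end{lemma}

\begin{proof}
All space integrals in this proof are over $\R$. Let $k(t)=1+\int_0^t(1+3N)\in[1,2]$. Let $\phi$ be smooth and convex, with $\phi=0$ on $(-\infty,0]$ and $\phi''=0$ on $[1,\infty)$. Set $\Phi(b)=\phi(b-k(t))$, and define $\Psi$ by $\Psi'=b\Phi'-\Phi$ and $\Psi(0)=0$. Then $0\le\Psi''=b\Phi''\le3\Phi''$. Hence $0\le\Psi'\le3\Phi'$ and $0\le\Delta_\Psi\le3\Delta_\Phi$. The equation gives
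\[
\frac d{dt}\int\Phi(b)\dd x\le-k'\int\Phi'(b)\dd x-\int\Psi'(b)u_x\dd x-c_\gamma\iint\frac{\Delta_\Phi(b(x),b(x+y))}{|y|^{1+\gamma}}\dd x\dd y .
\]
The part $|y|>r_0$ of $u_x$ contributes at most $3N\int\Phi'(b)$. Since the kernel is odd and $\int\Psi(b)$ is invariant under translation, the part $|y|<r_0$ contributes
\[
-A\iint_{|y|<r_0}\frac{\sgn y}{|y|^{2\alpha}}\,\Delta_\Psi(b(x),b(x+y))\dd x\dd y .
\]
By the choice of $r_0$, this is absorbed by half of the dissipation.

Now let $\phi$ tend to the positive part function. Put $m=\int(b-k)_+$ and $U=\{b>k\}$. In the remaining dissipation we keep the pairs with $x\notin U$ and $x+y\in U$, and use $\int_{\R\setminus U}|x-x'|^{-1-\gamma}\dd x\ge c|U|^{-\gamma}$. By Fatou's lemma, in the sense of distributions,
\[
m'\le-|U|-c\,m|U|^{-\gamma}\le-c\,m^{1/(1+\gamma)},
\]
where the middle expression is zero if $U$ is empty. For small $c_0$ this forces $m=0$ on $[\tau/2,\tau]$. Since $b$ is odd, $|b|\le2$ there.

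We bound $f=\partial_x^nb$ by induction on $n\ge1$. Let $W=\|f\|_{L^\infty}$, and fix $s'$ with $\max(s,0)<s'<\alpha$. Given the bounds for lower derivatives, interpolation yields $\|\partial_x^ju\|_{L^\infty}\le C(1+W)^{s'}$ for $1\le j\le n$. Hence
\[
f_t+uf_x+b\,\partial_x^nu_x+\Lambda^\gamma f-\eps f_{xx}=O\big((1+W)^{1+s'}\big).
\]
Consider a point where $|f|=W$, say $f=W$. Splitting the kernel at $r_0$ gives $|b\,\partial_x^nu_x|\le\frac12\Lambda^\gamma f+C$ there. The nonlinear maximum principle of Constantin and Vicol \cite{CV} states that $\Lambda^\gamma f\ge cW^{1+\gamma}\|\partial_x^{n-1}b\|_{L^\infty}^{-\gamma}$ at such a point. Thus
\[
W'\le C(1+W)^{1+s'}-cW^{1+\gamma}.
\]
Since $s'<\gamma$, this bounds $W$ after any positive time, regardless of its initial value.
\end{proof}

\subsection{The singular times}
Let $\Sigma$ be the set of times $t>0$ which have no neighborhood $J$ such that $\theta$ is a $C^\infty$ solution of \eqref{eq} on $J\times\R$. It is closed in $(0,\infty)$. We estimate its size by an argument that goes back to Leray \cite{L}.

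\begin{theorem}\label{thm:reg}
Let $s\in(-1,1)$, $\nu>0$ and $(1+s)/2\le\gamma<1+s$. For every vanishing viscosity solution of \eqref{eq}, the set $\Sigma$ has Lebesgue measure zero. If $\gamma>(1+s)/2$, then for every $T$ the upper Minkowski dimension of $\Sigma\cap(0,T)$ is at most
\[
\frac{1+s-\min(\gamma,1)}{\gamma}<1 .
\]
\end{theorem}

\begin{proof}
Let $\beta=\gamma$ if $\gamma<1$, and otherwise let $\beta\in(\alpha,1)$ be arbitrary. Put $p=1/(1-\beta)$ and $d=(2\alpha-\beta)/\gamma$. Let $\cD(t)=\liminf\cD_\beta^\eps(t)$, taken along the sequence that defines $\theta$. By Proposition~\ref{prop:strong} and Fatou's lemma, $\cD$ is integrable on bounded intervals.

\emph{Step 1: bounds at a fixed time.} By \eqref{breg}, $\cD_\beta$ controls $\sum_je^{(\alpha-\beta)j}\|w\|^2_{H^{\beta/2}(j,j+1)}$. We have $H^{\beta/2}\subset L^{2p}$, and $b\le Cx^{\alpha-1}w^2$ where $q>1$. Returning to the variable $x$ and summing in $j$, we get $\|b\mathbf 1_{q>1}\|_{L^p(0,\infty)}\le C\cD_\beta$.

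Suppose that $\cD(t)<\infty$, and pass to a subsequence, depending on $t$, which realizes the lower limit. By compact embedding we may assume that $q^\eps(t)$ converges almost everywhere. By \eqref{moment} and \eqref{llogl}, $b^\eps(t)\to b(t)$ in $L^1$. By Fatou's lemma, the limit satisfies
\begin{equation}\label{split}
\|b\mathbf 1_{q>1}\|_{L^p(0,\infty)}+\int_\R x^{\alpha-\beta}\eta(q)\dd\sigma\le C\cD(t),\qquad b\mathbf 1_{q\le1}\le x^{\alpha-1}.
\end{equation}

\emph{Step 2: rescaling.} Let $\cD(t_1)<\infty$, $0<R\le1$ and $\lambda=R^\gamma$. The rescaling
\[
\tilde\theta(t,x)=R^{\gamma-2\alpha}\theta(t_1+\lambda t,Rx)
\]
preserves \eqref{visc} up to a change of $\eps$. By \eqref{split}, $\tilde b$ is a sum of two functions with disjoint supports. One has $L^p$ norm at most $C\lambda^{1-d}\cD$, and the other is bounded by $R^{\gamma-\alpha}|x|^{\alpha-1}$. Since $\beta<2\alpha$, H\"older's inequality gives $\tilde N\le C(1+\lambda^{1-d}\cD)$.

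Moreover $\tilde N^\eps\to\tilde N$ at every time, and boundedly. We may therefore apply Lemma~\ref{lem:crit} along the subsequence chosen at $t_1$. It shows that there is $c_1>0$ such that
\begin{equation}\label{crit}
\tau+\lambda^{-d}\int_{t_1}^{t_1+\lambda\tau}\cD\dd t\le c_1\qquad\text{and}\qquad\tilde m:=\int(\tilde b(0,x)-1)_+\dd x<c_0\tau^{1+1/\gamma}
\end{equation}
together imply that $\Sigma$ does not meet $(t_1+\lambda\tau/2,\,t_1+\lambda\tau)$. Here smoothness in time follows from the equation.

\emph{Step 3: the case $\gamma>\alpha$.} Now $0<d<1$. Take $\tau=c_1/2$ and $\delta=\lambda\tau$. Suppose that $t_0>\delta$ and $\int_{t_0-\delta}^{t_0+\delta}\cD\le c_2\delta^d$. Choose $t_1\in(t_0-\delta,t_0-\delta/2)$ with $\cD(t_1)\le2c_2\delta^{d-1}$. Then
\[
\tilde m\le(Cc_2)^p+\int(R^{\gamma-\alpha}x^{\alpha-1}-1)_+\dd x .
\]
So \eqref{crit} holds if $c_2$ and $\delta$ are small, and $t_0\notin\Sigma$. Consequently, a $2\delta$-separated subset of $\Sigma\cap(\delta,T)$ has at most $c_2^{-1}\delta^{-d}\int_0^{T+1}\cD$ elements. The dimension is therefore at most $d$. If $\gamma\ge1$, we let $\beta\to1$.

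\emph{Step 4: the case $\gamma=\alpha$.} Now $d=1$, and the $L^p$ norm is invariant under the rescaling. Let $t_1$ be a Lebesgue point of $\cD$ with $\cD(t_1)<\infty$. The first condition in \eqref{crit} holds for a fixed small $\tau$ and all small $\lambda$. For the second, we evaluate at time $t_1$:
\[
\tilde m\le\int_{\{q>1,\ b>R^{\alpha-1}\}}b^p\dd x+\int_0^1x^{\alpha-1}\min(q(Rx),1)\dd x .
\]
By \eqref{split}, $b\mathbf 1_{q>1}\in L^p$ and $\min(q,1)\in L^2(\mathrm dx/x)$, so both terms tend to zero with $R$. Hence \eqref{crit} holds for all small $\lambda$, and $\Sigma$ misses an interval $(t_1,t_1+\delta)$. Only countably many points of $\Sigma$ can have this property, whereas almost every $t_1>0$ has it. Therefore $|\Sigma|=0$.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:cusp}(3), the conclusion $|\Sigma|=0$ fails for every $\gamma<(1+s)/2$, once $\theta_0$ is multiplied by a large constant. It remains open whether Theorem~\ref{thm:reg} holds for data without symmetry or monotonicity. The missing ingredient is a substitute for Proposition~\ref{prop:strong}.
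\end{remark}

\end{document}
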